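# On Half-Tubes and Entropies of Mean Convex Hypersurfaces with Unbounded Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study properly embedded hypersurfaces whose mean curvature is bounded away from zero, with no bound on the second fundamental form $A$. We prove an integral estimate of optimal order for the width of the embedded half-tube. It follows that the volume entropy of the hypersurface does not exceed that of the ambient space if the mean of $|A|$ in balls of radius $R$ is $o(R)$, or if the index is finite. This answers do Carmo's question for properly embedded hypersurfaces of variable mean curvature. The condition $o(R)$ cannot be relaxed to $O(R)$. Moreover, for $n\ge8$, connected properly embedded hypersurfaces of $\mathbb R^{n+1}$ with nonzero constant mean curvature can have arbitrarily fast volume growth.

## 1. Introduction

By a theorem of Brooks [Br], the volume entropy of a complete manifold of infinite volume controls the bottom of its essential spectrum. Ilias, Nelli and Soret [INS] estimated this entropy for a hypersurface $M^n$ properly embedded in a simply connected manifold $\mathcal N$ of bounded geometry. They assume that the mean curvature satisfies $H\ge\delta>0$ and that $|A|$ is bounded. They prove that $M$ has an embedded half-tube of fixed radius, and deduce
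$$\mu_M\le\mu_M^{\mathcal N}\le\mu_{\mathcal N}\tag{1.1}$$
for the intrinsic, extrinsic and ambient volume entropies. For constant $H$, the tube goes back to Meeks–Rosenberg [MR] and Meeks–Tinaglia [MT].

Our aim is to determine what remains true when $|A|$ is unbounded. The width $\tau$ of the largest embedded half-tube is then a function on $M$, whose infimum may be zero. We show that $|A|$ controls $\log(1/\tau)$ in the mean (Theorem 3.1). For a closed hypersurface of $\mathbb R^{n+1}$ the estimate gives
$$\delta\int_M\log\frac1{\delta\tau}\le C(n)\int_M|A|.$$
The logarithm is optimal. When $|A|$ is bounded we recover a tube of fixed radius, with an explicit dependence on the data (Corollary 4.2).

We deduce that (1.1) holds as soon as the mean value of $|A|$ in extrinsic balls of radius $R$ is $o(R)$ (Corollary 4.1). One would like to remove even this hypothesis, at least for constant $H$, but this is impossible. For $n\ge8$ we construct connected, properly embedded hypersurfaces of $\mathbb R^{n+1}$ with constant $H>0$ and arbitrarily fast volume growth. We also construct one with positive extrinsic entropy for which the mean of $|A|$ is $O(R)$ (Theorem 5.1). For $2\le n\le7$ our examples only satisfy $1\le H\le1+\eta$, with $\eta$ arbitrarily small. We do not decide whether $H$ can be made constant in those dimensions.

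Finally, do Carmo asked whether a complete, noncompact, stable hypersurface of $\mathbb R^{n+1}$ with constant mean curvature is minimal. For immersions, the answer is positive for $n\le6$ (see [Wa] and its references) and, by the preprint [Q], for $n\le11$. For proper embeddings with bounded $|A|$ it is positive in all dimensions [INS]. Nelli and Pontuale [NP] extended this to finite index of $\Delta+\theta|A|^2$, $0<\theta\le1$. Niu [Ni] recently removed the bound on $|A|$ when $\mathcal N=\mathbb R^{n+1}$, $H$ is constant and $\theta=1$. We remove it for every ambient space of bounded geometry, for variable $H$, and for every $\theta>0$ (Theorem 6.1).

Niu's work is the closest to ours, and it also uses the tube of variable width $\tau$. It relies on a differential inequality for $1/\tau$, obtained from the two-point method of Andrews and Brendle [An, Bre] and from the equation $\nabla H=0$. We integrate by parts on the cut locus instead, so that no derivative of $H$ appears.

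Section 2 contains preliminaries on the index. The tube estimate is proved in Section 3 and applied to entropies in Section 4. The examples are in Section 5, and do Carmo's question is treated in Section 6. The integration by parts and the gluing lemmas are proved in the Appendix.

## 2. The index of the stability operators

Throughout, $\mathcal N$ is a complete manifold of dimension $n+1\ge3$ with $|\sec|\le\kappa^2$, $\kappa>0$. We consider a closed domain $\Omega\subset\mathcal N$ with smooth boundary $M$ and inner unit normal $\nu$. We assume
$$H=\tfrac1n\operatorname{tr}A\ge\delta>0,$$
with the sign that makes Euclidean balls mean convex. A connected, properly embedded hypersurface of a simply connected manifold separates it, so this covers the hypersurfaces without boundary of [INS]. Except in the construction of the examples, constants $C$ depend only on $n$, while constants $C'$ may also depend on $\delta$ and $\kappa$.

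For $\theta>0$ let $L_\theta=\Delta+\theta(|A|^2+Ric(\nu,\nu))$. Its index is the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on which $-\int fL_\theta f$ is negative definite. The usual stability operator is $L_1$.

**Lemma 2.1.** *If $L_\theta$ has finite index, there is a compact set $K$ such that $-\int fL_\theta f\ge0$ for $f\in C_0^\infty(M\setminus K)$. Moreover there is a constant $a$ such that*
$$\int_M|A|^2f^2\le a\int_M(|\nabla f|^2+f^2)\qquad\forall f\in C_0^\infty(M).\tag{2.1}$$

*Proof.* If there were no such $K$, there would be infinitely many negative directions with disjoint supports. Fix $\chi\in C_0^\infty(M)$ equal to $1$ near $K$. Apply the first assertion to $(1-\chi)f$, and use that $Ric$ is bounded and that $|A|$ is bounded on the support of $\chi$. ∎

## 3. Tubes around mean convex hypersurfaces

For $x\in M$ let $\gamma_x(t)=\exp_x(t\nu)$, and set
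$$\tau(x)=\sup\{t:\operatorname{dist}(\gamma_x(t),M)=t\}.$$
The function $\tau:M\to(0,\infty]$ is continuous, and $(x,t)\mapsto\gamma_x(t)$ embeds $\{0\le t<\tau(x)\}$ in $\Omega$. When $\tau(x)$ is finite, $c(x)=\gamma_x(\tau(x))$ denotes the cut point. Put
$$\rho_0=\min\{1/\delta,\ \delta/(2\kappa^2)\}.$$

**Theorem 3.1.** *For $0<\rho\le\rho_0$ and every nonnegative $\varphi\in C_0^1(\mathcal N)$,*
$$\delta\int_M(\rho-\tau)_+\log\frac1{\delta\tau}\;\varphi(c)\le C\int_M(\rho-\tau)_+\Big(|A|\,\varphi(c)+(\delta\rho)^{1/4}|\nabla\varphi|(c)\Big),\tag{3.1}$$
$$\int_M(\rho-\tau)_+H\varphi^2(c)\le C\int_{\{C\rho|A|>1\}}(\rho-\tau)_+|A|\,\varphi^2(c)+C\int_M(\rho-\tau)_+^2|\nabla\varphi|^2(c).\tag{3.2}$$

**Remark 3.1.** For a closed hypersurface of $\mathbb R^{n+1}$ one has $\delta\tau\le1$. The inequality of the Introduction follows by taking $\rho=1/\delta$ and $\varphi=1$ near the region enclosed, since $\delta\tau\log(1/\delta\tau)\le1$ and $\delta\le|A|$.

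Let $\mathcal J(x,t)$ be the Jacobi tensor along $\gamma_x$ with $\mathcal J(0)=I$ and $\mathcal J'(0)=-A$. The parallel hypersurfaces have area element $J=\det\mathcal J$ and shape operator $A_t=-\mathcal J'\mathcal J^{-1}$. The tensor
$$D=JA_t=-\mathcal J'\operatorname{adj}\mathcal J$$
is smooth even at focal points, and $\operatorname{tr}D=-J'$. We write $\|\cdot\|$ for the operator norm.

**Lemma 3.1.** *There is $C_1=C_1(n)\ge1$ such that, for $0<t\le\min\{\tau(x),\rho_0\}$,*
$$0\le J\le1,\quad \operatorname{tr}D\ge HJ,\quad t|A|\le C_1,\quad\|D\|\le C_1|A|,\quad 1-J\le C_1t|A|.$$

*Proof.* The Riccati equation gives $(\operatorname{tr}A_t)'\ge-n\kappa^2$, so $\operatorname{tr}A_t\ge nH/2\ge H$. This proves the first two assertions.

There is no focal point before $t$, and $\kappa t\le1$. Hence the principal curvatures at $x$ are at most $\kappa\coth\kappa t\le2/t$. Their sum is positive, so $t|A|\le C$.

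The Jacobi equation now gives $\|\mathcal J\|\le C$ and $\|\mathcal J'\|\le|A|+C\kappa^2t\le C|A|$ on $[0,t]$. This bounds $D$, and the last assertion follows by integrating $J'$. ∎

The main tool is the following inequality, proved in Section 7.1.

**Proposition 3.1.** *Let $F(t,s)\ge0$ be of class $C^1$ on $(0,\rho]\times[0,1]$. Assume that $F(\rho,\cdot)=0$ and that $sF$ is nondecreasing in $s$. For nonnegative $\varphi\in C_0^1(\mathcal N)$ set*
$$e(x,t,s)=\varphi\Big[F\operatorname{tr}D-s^2F_tJ-(s|F_s|+2s^2F)\|D\|\Big]-sFJ|\nabla\varphi|,$$
*where $\varphi$ and $\nabla\varphi$ are evaluated at $\gamma_x(t)$. Then*
$$\int_{\{\tau<\rho\}}\ \min_{0\le s\le1}e(x,\tau(x),s)\,dx\le0.$$

*Proof of Theorem 3.1.* Put $\lambda=(\delta\rho)^{1/4}$ and $\epsilon=\sqrt{\delta t}$, so that $\epsilon\le\lambda\le1$. Take $F=(\rho-t)G$, where
$$G(t,s)=\log\Big(1+\frac\lambda{\epsilon+s}\Big)=\int_0^\lambda\frac{dy}{y+\epsilon+s}.$$
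Then $sG$ is nondecreasing in $s$, $sG\le\lambda$ and $s|G_s|\le1$. At $t=\tau(x)$, Lemma 3.1 yields
$$e\ge(\rho-t)\Big(\varphi\big[J(\delta G-s^2G_t)-3C_1|A|\big]-\lambda|\nabla\varphi|\Big).$$
We have
$$-G_t=\frac{\delta\lambda}{2\epsilon(\epsilon+s)(\epsilon+s+\lambda)}.$$
Using $1+y/2\ge\sqrt y$, we distinguish three cases.

- If $s\le\epsilon$, then $G\ge\frac12\log(\lambda/\epsilon)$.
- If $\epsilon\le s\le\lambda$, then $G\ge\frac12\log(\lambda/s)$ and $-s^2G_t\ge\delta s/(12\epsilon)$.
- If $s\ge\lambda$, then $-s^2G_t\ge\delta\lambda/(12\epsilon)$.

In each case
$$\delta G-s^2G_t\ge\frac\delta{12}\log\frac\lambda\epsilon\ge\frac\delta{48}\log\frac1{\delta t}.$$
Also $(1-J)\,\delta\log(1/\delta t)\le C_1|A|\,\delta t\log(1/\delta t)\le C_1|A|$. Thus Proposition 3.1 gives (3.1).

For (3.2), take $F=\rho-t$ and replace $\varphi$ by $\varphi^2$. Young's inequality gives
$$e\ge\varphi^2\Big[(\rho-t)HJ+s^2\big(\tfrac12J-2C_1(\rho-t)|A|\big)\Big]-2(\rho-t)^2|\nabla\varphi|^2.$$
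Where $8C_1\rho|A|\le1$ we have $J\ge1/2$, and the bracket is at least $(\rho-t)H/2$. Elsewhere it is at least $(\rho-t)(H/2-C|A|)$, since $H\le|A|$. ∎

## 4. Entropies

Fix $o\in M$. Let $B(R)$ and $B^M(R)$ be the balls of center $o$ in $\mathcal N$ and in $M$, and set
$$V(R)=|M\cap B(R)|,\qquad\Lambda(R)=\frac1{V(R)}\int_{M\cap B(R)}|A|.$$
The entropies $\mu_M$, $\mu_M^{\mathcal N}$ and $\mu_{\mathcal N}$ are the values of $\limsup_{R\to\infty}R^{-1}\log(\cdot)$ for $|B^M(R)|$, $V(R)$ and $|B(R)|$ respectively. Clearly $\mu_M\le\mu_M^{\mathcal N}$.

**Theorem 4.1.** *(1) With $\bar\Lambda=\sup_{[R,R+1]}\Lambda$, one has*
$$V(R)\le C'e^{C\bar\Lambda/\delta}\,|\Omega\cap B(R+1)|.$$
*(2) If (2.1) holds, then $V(R)\le C'|\Omega\cap B(R+1)|$, where $C'$ also depends on $a$.*

*Proof.* Put $W=|\Omega\cap B(R+1)|$, and let $\rho\le\rho_0$ and $r+\rho\le R+1$. If $\tau(x)>\rho/2$, Lemma 3.1 gives $|A|\le2C_1/\rho$, hence $J\ge1/2$ for $t\le\rho/(4C_1^2)$. The corresponding normal segments are disjoint. Therefore
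$$V(r)\le CW/\rho+T,\qquad T=|\{\tau\le\rho/2\}\cap B(r)|.\tag{4.1}$$
To estimate $T$, let $w\ge\rho$. Choose $0\le\varphi\le1$ equal to $1$ on $B(r+w)$, supported in $B(r+2w)$, with $|\nabla\varphi|\le2/w$.

(1) Take $w=w(\rho)=(\delta\rho)^{1/4}/\delta$. Since $\delta\le|A|$, inequality (3.1) gives
$$\delta\log\frac1{\delta\rho}\;T\le C\int_{M\cap B(r+3w)}|A|.$$
Put $\varrho_k=2^{-k}e^{-4C\bar\Lambda/\delta}/C'$, $r_0=R$ and $r_{k+1}=r_k+3w(\varrho_k)$. For $C'$ large, $\varrho_k\le\rho_0$ and $r_k\le R+1$ for all $k$, and (4.1) becomes
$$V(r_k)\le C2^kW/\varrho_0+\tfrac14V(r_{k+1}).$$
As $V(R+1)$ is finite, iteration gives $V(R)\le2CW/\varrho_0$.

(2) For $w\le1$, inequalities (3.2) and (2.1) give
$$\delta T\le C\rho\int_{M\cap B(r+3w)}(|A|^2+w^{-2})\le C'\rho w^{-2}V(r+4w).$$
Take $w_k=2^{-k-3}$, $r_{k+1}=r_k+4w_k$, and let $\rho$ be a small fixed multiple of $w_k^2$. Then $V(r_k)\le C'4^kW+\frac18V(r_{k+1})$, and we iterate again. ∎

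Taking logarithms in (1), we obtain the following comparison.

**Corollary 4.1.** *One has*
$$\mu_M\le\mu_M^{\mathcal N}\le\mu_{\mathcal N}+\frac C\delta\limsup_{R\to\infty}\frac{\Lambda(R)}R.$$
*In particular, (1.1) holds if $\Lambda(R)=o(R)$.*

We also recover the tube of [INS], in a quantitative form.

**Corollary 4.2.** *If $|A|\le A_0$, then $\tau\ge c_n\min\{1/A_0,\ \delta/\kappa^2\}$ on $M$, with $c_n>0$ depending only on $n$.*

*Proof.* Rescale so that $\kappa=1$, and let $\rho$ be the stated bound. For $c_n$ small, $\rho\le\rho_0$ and the first integral on the right of (3.2) vanishes. Hence $m(R)=\int_{\{c\in B(R)\}}(\rho-\tau)_+$ satisfies $m(R)\le Cc_n\,m(R+1)$. By Theorem 4.1 and Bishop's theorem, $m(R)=O(e^{nR})$. So $m\equiv0$ if $Cc_n<e^{-n}$. ∎

## 5. Hypersurfaces with large volume growth

**Theorem 5.1.** *Let $n\ge8$.*

*(1) For every nondecreasing function $f$, there is a connected, properly embedded hypersurface $M\subset\mathbb R^{n+1}$ with constant $H>0$ such that $|B^M(R)|\ge f(R)$ for all large $R$.*

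*(2) There is a connected, properly embedded hypersurface $M\subset\mathbb R^{n+1}$ with constant $H>0$ such that $\Lambda(R)=O(R)$ and $\mu_M^{\mathbb R^{n+1}}=1$.*

*For $2\le n\le7$ and any $\eta>0$, both statements hold with $1\le H\le1+\eta$ in place of constant $H$.*

We stack thin periodic layers and join them by small necks. In $\mathbb R^3$ such layers are known [GB, Rit], and Meeks and Tinaglia [MT] stacked them to obtain disconnected nonproper examples. Catenoidal necks are used as in [MPP, BP]. The additional point here is a factor $\mathbb R^5$, along which the effect of each joining neck decays. This allows those necks to be arbitrarily small.

Let $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, and let $E$ be $\mathbb T^3$ or $\mathbb T^3\times\mathbb R^5$, of dimension $k=3$ or $8$. We write $x=(x',x'')$ for points of $E$, $z$ for the height in $E\times\mathbb R$, $h=\operatorname{tr}A$ and $L=\Delta+|A|^2$. All hypersurfaces and functions are invariant under $x'\mapsto-x'$ and under $O(5)$ acting on $x''$. If $k=3$ they are also invariant under $z\mapsto-z$.

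On a hypersurface for which $A$ and its derivatives are bounded, define spaces $X$ and $Y$ by the norms
$$\|w\|_X=\sup(1+|x''|)^2\|w\|_{C^{2,\alpha}},\qquad\|f\|_Y=\sup(1+|x''|)^4\|f\|_{C^{0,\alpha}},$$
where the Hölder norms are taken on unit balls. We call the hypersurface *admissible* if $h$ is constant and there is a bounded linear map $P:Y\to X$ with $LP=I$.

**Lemma 5.1.** *If $\Sigma\subset\mathbb T^3\times\mathbb R$ is compact with constant $h$, then $\Sigma\times\mathbb R^5$ is admissible, and $P$ respects the symmetries of $\Sigma$. The normal graph of a small $w\in X$ over an admissible hypersurface is admissible if its mean curvature is constant.*

The catenoid of $\mathbb R^{k+1}$ consists of the graphs of $\pm\psi(|x|)$, where $\psi(r)=\int_1^r(t^{2k-2}-1)^{-1/2}dt$. The limit $\psi_\infty$ of $\psi$ is finite.

Let $S_+$ and $S_-$ have the same constant $h$ and pass through the origin with opposite vertical normals. Near the origin they are graphs of functions $u_\pm=O(|x|^2)$ over $|x|\le2r_0<1/3$. Fix a cutoff $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Translate $S_\pm$ vertically by $\pm\varepsilon\psi_\infty$, and replace the two discs by the graphs of
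$$\chi\Big(\frac{|x|}{2\varepsilon}\Big)u_\pm\pm\varepsilon\Big[\psi_\infty-\Big(1-\chi\Big(\frac{|x|}{r_0}\Big)\Big)\Big(\psi_\infty-\psi\Big(\frac{|x|}\varepsilon\Big)\Big)\Big],\qquad\varepsilon\le|x|\le2r_0.$$
Call the result $S_\varepsilon$. Let $r=|x|$ on these graphs and $r=2r_0$ on the rest of $S_\varepsilon$.

**Lemma 5.2.** *Assume one of the following.*

*(a) $k=8$ and $S_\pm$ are admissible. In this case put $\ell=0$.*

*(b) $k=3$ and $S_\pm$ are two copies of $\mathbb T^3\times\{0\}$, exchanged by $z\mapsto-z$. In this case let $\ell(w)$ be the mean of $w$ over $\{|x|\ge1/3\}$.*

*Then for small $\varepsilon$ there is $w\in X$ on $S_\varepsilon$ whose normal graph has $\operatorname{tr}A=h+\ell(w)$, and*
$$|\nabla^jw|\le C\varepsilon^2r^{-1/2-j},\qquad j=0,1,2,\tag{5.1}$$
*with the corresponding Hölder bound. In case (a) the graph is admissible. In case (b) it depends continuously on $\varepsilon$.*

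Both lemmas are proved in Section 7.2. By (5.1), $|w|\le C\varepsilon^{3/2}$. So the graph is embedded whenever $S_\varepsilon$ has a tubular neighborhood of width comparable to $\varepsilon$, as it does in both applications below.

*Proof of Theorem 5.1.*

*Step 1: thin layers.* Apply (b), with the normals pointing into the region between the sheets. We obtain $\Sigma_\varepsilon$ with constant $h_\varepsilon=O(\varepsilon^2)$ and $|A|\le C\varepsilon^2r^{-3}$. Over $|x|\ge4\varepsilon$ write its upper sheet as $z=\varepsilon\psi_\infty+\varepsilon^2g_\varepsilon$.

By (5.1), every sequence $\varepsilon\to0$ has a subsequence along which $g_\varepsilon\to g$ in $C^2_{loc}(\mathbb T^3\setminus\{0\})$, with
$$g=-|x|^{-1}+O(|x|^{-1/2}),\qquad\Delta g=-\lim h_\varepsilon/\varepsilon^2\ \text{ away from }0.$$
Integrating over $\mathbb T^3$ shows that $h_\varepsilon/\varepsilon^2\to4\pi$. Hence, up to a constant,
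$$g=-4\pi\int_0^\infty\big(p_t(x_1)p_t(x_2)p_t(x_3)-1\big)\,dt,$$
where $p_t$ is the heat kernel of $\mathbb R/\mathbb Z$.

Since $p_t$ is strictly decreasing on $[0,\frac12]$, the only maximum point of $g$ is $x_*=(\frac12,\frac12,\frac12)$. By symmetry the Hessian there is $-\frac{4\pi}3I$. Moreover $g_\varepsilon$ is even about $x_*$, and $g_\varepsilon\le-|x|^{-1}+C|x|^{-1/2}$ near the neck. So for small $\varepsilon$ the height of $\Sigma_\varepsilon$ has a single, nondegenerate maximum, which lies over $x_*$.

By continuity, for every large integer $m$ there is $\varepsilon\asymp m^{-1/2}$ with $h_\varepsilon=1/m$. Move $x_*$ to the origin and scale the periodic hypersurface by $1/m$. We obtain a connected $\Sigma^m\subset\mathbb T^3\times\mathbb R$ with
$$h=1,\qquad\text{height}\asymp m^{-3/2},\qquad|\Sigma^m|\to2,\qquad\int_{\Sigma^m}|A|\le C\log m.\tag{5.2}$$
Its highest and lowest points lie over $(\frac1m\mathbb Z)^3$. The two over the origin are joined by a path of length at most $C/m$. The part of its periodic lift over a unit cube has bounded intrinsic diameter.

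*Step 2: isolating the highest points.* Let $\phi>0$ be the first eigenfunction on $\Sigma^m$, so that $L\phi=\omega^2\phi$ with $\omega>0$. Let $b(x'')$ be the mean of $\cos(\omega\langle x'',v\rangle)$ over $v\in\mathbb S^4$. Then $b=O(|x''|^{-2})$, and $b$ has a single, nondegenerate global maximum at $0$. The function $\phi b$ belongs to $X$ and satisfies $L(\phi b)=0$ on $\Sigma^m\times\mathbb R^5$.

By Lemma 5.1 and the contraction principle, for small $\beta>0$ there is $w=-\beta\phi b+O(\beta^2)$ in $X$ whose normal graph $S^m$ has $h=1$. It is admissible and has the symmetries of $\Sigma^m$.

Near a highest point of $\Sigma^m$, the height of $S^m$ is strictly concave in $x'$ and even about that point. For $x'$ at that point, it equals a constant minus $w$. Hence the highest and lowest points of $S^m$ are nondegenerate and lie exactly over $(\frac1m\mathbb Z)^3\times\{0\}$. Outside neighborhoods of these points, the height stays away from its extreme values. We take $\beta$ so small that the estimates of Step 1 hold for $S^m$ over every unit cube.

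*Step 3: stacking.* Let $m_j$ be large integers, powers of $2$ for even $j$ and powers of $3$ for odd $j$. Place $S^{m_1},S^{m_2},\dots$ in consecutive horizontal slabs, each as thin as possible. Let $z_j$ be the height of the bottom of the $j$-th slab, and assume $z_j\to\infty$. Since $m_j$ and $m_{j+1}$ are coprime, consecutive layers touch only over the origin of $E$. The contact is nondegenerate, and away from it the layers stay a positive distance apart.

Suppose the first $j$ layers have been joined into an admissible embedded hypersurface $M_j$, using sufficiently small necks. After a small vertical translation, the next layer still touches $M_j$ only over the origin, because the origin remains a critical point of the gap by symmetry. Case (a) of Lemma 5.2 then produces $M_{j+1}$.

As the new neck size $\varepsilon_j$ tends to $0$, the hypersurface $M_{j+1}$ converges in $C^2$ to its two pieces, uniformly away from the contact point. On the neck, $|A|\le C/r$. So the changes in local area, in the local integral of $|A|$, and in the lengths of the paths of Step 1 tend to $0$.

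Choose the $\varepsilon_j$ successively, so small that all later changes are summable and preserve the embeddedness and the estimates already obtained. The limit is properly embedded and has $h=1$. Its lift to $\mathbb R^9$ is connected, since the lift of each layer is. Let $M$ be the product of this lift with $\mathbb R^{n-8}$.

*Step 4: choice of the $m_j$.* For (1), arrange the layers in blocks. The $i$-th block consists of one layer with $m_j$ bounded independently of $i$, followed by $K_i$ layers with $m_j\ge K_i$. Each block adds a definite height, so $z_j\to\infty$. The part of the block over a unit cube at the origin has area at least $K_i$ and bounded intrinsic diameter. Thus $|B^M(Ci)|\ge K_i$, with $C$ independent of the sequence $(K_i)$. Take $K_i\ge f(C(i+1))$.

For (2), choose recursively $m_j^{3/2}\asymp e^{z_j}$. Then $z_{j+1}-z_j\asymp e^{-z_j}$, so $z_j\to\infty$. By (5.2), in a unit cube at height $z\ge0$ the area of $M$ is comparable to $e^z$, and the integral of $|A|$ is at most $C(1+z)e^z$. Since $\int_{B(R)\cap\{z>0\}}e^z\asymp R^{n/2}e^R$, we get $V(R)\asymp R^{n/2}e^R$ and $\Lambda(R)=O(R)$.

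*Step 5: low dimensions.* By taking products, it suffices to treat $n=2$. Let $\Delta g=2\pi(\delta_0-1)$ on the square torus $\mathbb T^2$. As before, $g$ has a single maximum point $x_*$. By symmetry, up to constants and remainders of order four, $g$ equals $\log|x|-\pi|x|^2/2$ near $0$ and $-\pi|x-x_*|^2/2$ near $x_*$. Cut off these remainders near the two points. This is an arbitrarily small change in $C^2$.

A radial graph with
$$\frac{u'}{\sqrt{1+u'^2}}=\frac ar-\pi\varepsilon r$$
has $h=2\pi\varepsilon$ for the downward normal. Use such a graph with $a=\varepsilon$ near $0$, one with $a=0$ near $x_*$, and the graph of $\varepsilon g$ elsewhere. On fixed annuli $u'/\varepsilon\to g'$ smoothly. So, after adjusting additive constants, we can interpolate at the cost of $o(\varepsilon)$ in $h$.

The graph becomes vertical along a circle of radius about $\varepsilon$. Reflect it in the plane of that circle. The resulting surface has $|A|\le C\varepsilon/|x|^2$. Take $\varepsilon=1/(2\pi m)$ and scale by $1/m$. We get layers with $h$ as close to $1$ as we wish, height comparable to $m^{-2}\log m$, and $\int|A|\le C\log m$. They are spherical near their highest and lowest points.

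Stack these layers as in Step 3. Replace each pair of tangent spherical caps by a thin unduloid neck, given by $u'/\sqrt{1+u'^2}=-a/r-r/2$ and its mirror image. As $a\to0^+$, the interpolation error on a fixed annulus tends to $0$. Step 4 now applies, with $m_j^2/\log m_j\asymp e^{z_j}$ in (2). A final dilation normalizes $H$; replacing $e^{z_j}$ by a suitable power keeps the entropy equal to $1$. ∎

**Remark 5.1.** On $\Sigma^m$ one has $\tau\le Cm^{-3/2}$, while the mean of $|A|$ is $O(\log m)$. So the logarithm in (3.1) cannot be replaced by a function of larger order, even for constant $H$.

## 6. Applications to do Carmo's question

**Theorem 6.1.** *In the setting of Section 2, assume that $\mathcal N$ has positive injectivity radius and that $M$ is connected and noncompact. If $L_\theta$ has finite index for some $\theta>0$, then (1.1) holds and*
$$\theta\liminf_{x\to\infty}\big(|A|^2+Ric(\nu,\nu)\big)\le\lambda_0^{ess}(M)\le\frac{\mu_{\mathcal N}^2}4.$$
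*In particular, there is no such $M$ with $\inf(nH^2+Ric(\nu,\nu))>\mu_{\mathcal N}^2/(4\theta)$.*

*Proof.* Lemma 2.1 and Theorem 4.1(2) give (1.1). The first inequality follows from Lemma 2.1, since $\lambda_0^{ess}(M)=\sup_K\lambda_0(M\setminus K)$. Brooks' theorem [Br] states that $\lambda_0^{ess}(M)\le\mu_M^2/4$ for a complete manifold of infinite volume. It remains to show that $M$ has infinite volume.

By Hoffman and Spruck [HS], there is $v_*>0$ such that
$$\|f\|_{n/(n-1)}\le C\int_M(|\nabla f|+Hf)$$
for compactly supported $f\ge0$ with $|\operatorname{supp}f|\le v_*$. Applying this to $f^2$ and using (2.1), we get $\|f\|^2_{2n/(n-1)}\le C_2\int(|\nabla f|^2+f^2)$, with $C_2=C_2(n,a)$.

Let $v_k$ be the volume of the intrinsic ball of radius $2^{-k}$ about any given point, and let $\beta=(n-1)/n$. If $v_0\le v_*$, cutoff functions give $v_{k+1}^\beta\le5C_24^kv_k$. Since $\beta^k\log v_k\to0$, iteration bounds $v_0$ below independently of the point. A complete noncompact manifold contains infinitely many disjoint unit balls, so the volume is infinite. ∎

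**Corollary 6.1.** *Let $M\subset\mathbb R^{n+1}$ be a connected, properly embedded hypersurface with $\inf H>0$. If $\Delta+\theta|A|^2$ has finite index for some $\theta>0$, then $M$ is compact.*

**Remark 6.1.** Theorem 6.1 is sharp. Take $\mathcal N=\mathbb H^{n-1}\times\mathbb S^2$, and let $M$ be the product of $\mathbb H^{n-1}$ with a circle of radius $r<\pi/2$. If $\theta/\sin^2r=(n-2)^2/4$, then $L_\theta$ has index zero and both inequalities are equalities.

## 7. Appendix

### 7.1. Integration by parts on the cut locus

We prove Proposition 3.1. We approximate the distance function by a minimum of finitely many smooth distance functions, using a patching device of Richberg [Ri]. The cut locus is thereby replaced by a finite union of manifolds with corners.

Let $d$ be the signed distance to $M$, positive inside $\Omega$. Let $K_j$ be the closed $j\rho$-neighborhood of $\operatorname{supp}\varphi$. Since $\tau$ is bounded below on $M\cap K_1$, we may multiply $F$ by a cutoff in $t$ and assume that it vanishes for small $t$. Extend $F$ by zero for $t\notin(0,\rho]$.

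Put $\bar\tau=\min\{\tau,\rho\}$ and $e_*=\min_se$. The function $e_*$ is continuous on $M\times[0,\rho]$. Since $F_t(\rho,\cdot)\le0$, it vanishes at $t=\rho$ when $J\ge0$. So we must prove
$$\int_Me_*(x,\bar\tau(x))\,dx\le0.\tag{7.1}$$

*Step 1: approximation.* Fix a small $\eta>0$ and let $Z=K_9\cap\{0\le d\le2\rho\}$. For $x\in M$, let $S_x$ be the normal graph of $-\eta\operatorname{dist}_M(x,\cdot)^2$ over a small closed disc about $x$. It meets $\Omega$ only at $x$, where its shape operator is $A-2\eta I$. Its index form along $\gamma_x$ exceeds that of $M$ by $2\eta|V(0)|^2$. Hence it has no focal point along $\gamma_x$ at any time $t\le\tau(x)$.

Choose $t_x$ slightly larger than $\min\{\tau(x),2\rho\}$. If the disc and $\epsilon_x>0$ are small, the normal exponential map embeds $S_x\times[-\epsilon_x,t_x]$ onto a compact tube $T_x$. The second coordinate $b_x$ on $T_x$ has unit gradient. On $T_x\cap\Omega$ we have $b_x\ge d$, with equality only on $\gamma_x([0,\tau(x)])$. So there is $a_x\in(0,\eta)$ such that
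$$u_x:=b_x-a_x>d\quad\text{on }\partial T_x\cap Z.$$
Taking the disc and $a_x$ small, we also arrange that $\{u_x=0\}$ is a normal graph over a part of $M$ with $C^2$ norm $O(\eta)$.

The open sets $\{u_x<d\}\cap\operatorname{int}T_x$ cover $Z$. Choose a finite subcover, with functions $u_i$ and gradients $\xi_i$. By Sard's theorem, after a small change of the constants $a_i$, the gradients of any collection of the $u_i$ are affinely independent wherever these functions agree.

On $Z$ set $u=\min_iu_i$, the minimum being over the tubes containing the point. Call $i$ *active* where $u=u_i$. Then $d-\eta\le u<d$, so $i$ is never active on $\partial T_i$. Thus $u$ is locally the minimum of the active functions, and is locally $1$-Lipschitz.

On a short normal segment from $M\cap K_6$, the function $u$ starts negative and increases strictly through each zero. So the corresponding part $M_\eta$ of $\{u=0\}$ is a Lipschitz normal graph, made of pieces of the hypersurfaces $\{u_i=0\}$.

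*Step 2: a vector field on the faces.* In the interior of $Z$, each face $\Sigma_{ij}=\{u=u_i=u_j\}$ is a hypersurface with corners. On it put
$$q=\tfrac12(\xi_i+\xi_j),\qquad s=|q|,\qquad\sigma=\tfrac12|\xi_i-\xi_j|=\sqrt{1-s^2}>0,$$
$$W=\varphi\,\sigma F(u,s)\,q.$$
The field $W$ is Lipschitz, tangent to the face, and compactly supported in the interior of $Z$.

Let $A_l=-\nabla^2u_l$, so that $A_l\xi_l=0$. The restriction of $u$ to the face has gradient $q$ and Hessian $-\frac12(A_i+A_j)$. Write $\xi_i=sv+\sigma\mathbf n$ and $\xi_j=sv-\sigma\mathbf n$, where $v$ is a unit tangent vector and $\mathbf n$ is the unit normal of the face. Let $\beta_l$ be the value of the form $A_l$ on a unit vector of $\operatorname{span}(v,\mathbf n)$ orthogonal to $\xi_l$. Then
$$A_l(v,v)=\sigma^2\beta_l,\qquad\operatorname{tr}_{\Sigma_{ij}}A_l=\operatorname{tr}A_l-s^2\beta_l,\qquad|\beta_l|\le\|A_l\|.$$
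Using $\partial_s(\sigma F)=\sigma F_s-sF/\sigma$, we find on $\{u<\rho\}$
$$\operatorname{div}W=\sigma\big(F\langle\nabla\varphi,q\rangle+\varphi s^2F_t\big)-\frac{\varphi\sigma}2\sum_{l=i,j}\Big[F\operatorname{tr}A_l+(\sigma^2sF_s-2s^2F)\beta_l\Big].\tag{7.2}$$
On $\{u\ge\rho\}$, $W$ vanishes, and so does its divergence almost everywhere.

*Step 3: the junctions.* We claim that
$$\sum_{i<j}\int_{\Sigma_{ij}}\operatorname{div}W\ge0.\tag{7.3}$$
At almost every boundary point of a face, exactly three indices are active, say $1,2,3$. By the divergence theorem, it suffices to show that the three outward fluxes at such a point have nonnegative sum.

Consider the triangle with vertices $\xi_1,\xi_2,\xi_3$. The outer conormal $\mathbf n_{12}$ of $\Sigma_{12}$ is the normalized component of $\xi_1-\xi_3$ orthogonal to $\xi_1-\xi_2$. This is the outer normal to the side $[\xi_1,\xi_2]$, and likewise for the other faces.

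The projection $q_0$ of the origin on the plane of the triangle is its circumcenter. The sides have lengths $2\sigma_{ij}$ and midpoints $q_{ij}=q_0+l_{ij}\mathbf n_{ij}$. So the total flux is
$$\varphi\sum\sigma_{ij}\Phi(l_{ij}),\qquad\Phi(l)=l\,F\big(u,\sqrt{|q_0|^2+l^2}\big).$$
The function $\Phi$ is odd. For $l\ge0$ it is nonnegative and nondecreasing, being the product of $l/s$ and $sF$.

If all $l_{ij}\ge0$, we are done. Otherwise the triangle is obtuse, and only its longest side, say $[\xi_1,\xi_2]$, has $l_{12}<0$. That side is the closest to the circumcenter, so $|l_{12}|\le l_{13},l_{23}$. The flux is therefore at least
$$\varphi\,(\sigma_{13}+\sigma_{23}-\sigma_{12})\,\Phi(|l_{12}|),$$
which is nonnegative by the triangle inequality. This proves (7.3).

*Step 4: transfer to $M_\eta$.* At almost every $y\in M_\eta$ a single index $i$ is active. Let $\gamma_y$ be the geodesic with initial velocity $\xi_i$, and put
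$$\tau_\eta(y)=\sup\{t\le\rho:u(\gamma_y(t))=t\}.$$
Before time $\tau_\eta(y)$, only $i$ is active. Indeed, a second active function would have a different gradient, and would force $u$ to grow at a rate less than $1$. If $\tau_\eta(y)<\rho$, the endpoint lies on a face $\Sigma_{ij}$.

Conversely, start from a point of $\Sigma_{ij}\cap\operatorname{supp}\varphi$ with $0<u<\rho$ and follow $-\xi_i$. Since $u\le u_i$ and $u$ is $1$-Lipschitz, the index $i$ stays active until we reach $M_\eta$. So, up to null sets, each such point is reached exactly once from each side of the face.

The normal component of $\xi_i$ on the face is $\sigma$. Hence this correspondence takes $\sigma\,d\mathcal H^n$ to $J_\eta\,dy$, where $J_\eta$ is the Jacobian associated with $M_\eta$. Now (7.2) and (7.3) give
$$\int_{M_\eta}e_*^\eta(y,\tau_\eta(y))\,dy\le0,\tag{7.4}$$
where $e_*^\eta$ is defined from $M_\eta$ as $e_*$ is from $M$.

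*Step 5: the limit.* Parametrize $M_\eta$ over $M$ and let $\eta\to0$ along a sequence. The normals, shape operators and area elements converge uniformly outside a null set. Hence so do the normal geodesics, $J_\eta$ and $e_*^\eta$, for $0\le t\le\rho$. Since $u\to d$, we have $\limsup\tau_\eta\le\bar\tau$.

Let $\zeta\ge0$ be continuous, supported in $K_4$ and positive on $K_3$. The normal segments fill the region $\{0<u<\rho\}\cap K_4$ injectively, up to a null set. Therefore
$$\int_{M_\eta}\int_0^{\tau_\eta}\zeta J_\eta\,dt=\int_{\{0<u<\rho\}}\zeta\ \longrightarrow\int_{\{0<d<\rho\}}\zeta=\int_M\int_0^{\bar\tau}\zeta J\,dt.$$
The inner integrals on the left are bounded, and their upper limit is at most the inner integral on the right. So they converge to it in $L^1$, and almost everywhere along a subsequence. As $J>0$ for $t<\tau$, this forces $\tau_\eta\to\bar\tau$ almost everywhere on $M\cap K_2$. Dominated convergence in (7.4) gives (7.1). ∎

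### 7.2. The gluing lemmas

We write $\operatorname{tr}A+Lw+Q(w)$ for the trace of the second fundamental form of the normal graph of $w$. The weights were chosen so that, for small $w,w'$,
$$\|Q(w)-Q(w')\|_Y\le C(\|w\|_X+\|w'\|_X)\|w-w'\|_X.\tag{7.5}$$

*Proof of Lemma 5.1.* On the product, $L=L_\Sigma+\Delta_{\mathbb R^5}$. Let $\Pi$ be the projection on the finitely many eigenfunctions of $L_\Sigma$ with eigenvalue $\omega^2\ge0$. On their complement take
$$P=-\int_0^\infty e^{tL_\Sigma}(1-\Pi)\otimes e^{t\Delta}\,dt.$$
The first factor decays exponentially in the sup norm. The second has norm $O((1+t)^2)$ for the weight $(1+|x''|)^4$. So the integral is bounded for that weight.

On each remaining eigenfunction we must solve $w''+4w'/r+\omega^2w=f$, where $r=|x''|$ and $f=O((1+r)^{-4})$.

- If $\omega=0$, take $w=-\int_r^\infty t^{-4}\int_0^ts^4f\,ds\,dt$, which is $O(r^{-2})$.
- If $\omega>0$, take the regular solution with $w(0)=0$. Then $v=r^2w$ solves $v''+(\omega^2-2r^{-2})v=r^2f$. Both $r^{-2}$ and $r^2f$ are integrable at infinity, so $v$ is bounded.

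Schauder estimates show that $P:Y\to X$ is bounded, and the construction respects the symmetries of $\Sigma$.

For the last assertion, $L+Q'(w)$ has the right inverse $P(I+Q'(w)P)^{-1}$. If the graph has constant mean curvature, unit normal $\tilde\nu$ and Jacobi operator $\tilde L$, then $(L+Q'(w))\phi=\tilde L(\langle\nu,\tilde\nu\rangle\phi)$. So $\tilde L$ has a bounded right inverse too. The bounds on higher derivatives follow from elliptic regularity. ∎

*Proof of Lemma 5.2.* Define $X_\varepsilon$ and $Y_\varepsilon$ like $X$ and $Y$, with the additional weights $r^{1/2}$ and $r^{5/2}$, and with scale invariant Hölder norms on balls of radius comparable to $r$.

The error $\mathcal E=\operatorname{tr}A_{S_\varepsilon}-h$ is supported on the two graphs. For $r\ge2\varepsilon$, the catenoidal term has gradient $O((\varepsilon/r)^{k-1})$ and Hessian $O(\varepsilon^{k-1}r^{-k})$, while $\nabla u_\pm=O(r)$ and $\nabla^2u_\pm=O(1)$. Hence $\mathcal E=O((\varepsilon/r)^{k-1})$, and $\|\mathcal E\|_{Y_\varepsilon}\le C\varepsilon^2$. By scaling, (7.5) holds in the new norms with $C\varepsilon^{-3/2}$ in place of $C$.

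We now construct a right inverse of $L-\ell$ that is bounded uniformly in $\varepsilon$.

*On the catenoid.* Its ends are asymptotically Euclidean, and $2-k<-\frac12<0$. So $\Delta$ is an isomorphism between the weighted Hölder spaces of functions of order $r^{-1/2}$ and $r^{-5/2}$ (see [Ba]). The potential is a compact perturbation, so $L$ has index zero. Expand an invariant element of its kernel in spherical harmonics.

- In degree $0$, the solutions come from vertical translation and dilation. The first has opposite nonzero limits at the two ends, and the second has equal nonzero limits. No nontrivial combination decays at both ends.
- Degree $1$ is excluded by invariance under $x\mapsto-x$.
- In degree $j\ge2$, a decaying solution is $O(r^{2-k-j})$. Its quotient by the positive degree one solution $r^{1-k}$ tends to $0$ at both ends, so it vanishes by the maximum principle.

Thus $L$ is invertible on invariant functions. Let $P_1$ be its inverse on the catenoid scaled by $\varepsilon$. The norm of $P_1$ does not depend on $\varepsilon$.

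*On the punctured $S_\pm$.* The operator $L-\ell$ has a right inverse from $Y$ to $X$. This holds by assumption in (a), and because $\Delta-\ell$ is invertible on $\mathbb T^3$ in (b). Near the origin $Lr^{-1/2}\le-r^{-5/2}/C$. With this barrier we solve $Lw=f$ on a small punctured disc, with $w=O(r^{-1/2})$ when $f=O(r^{-5/2})$. We cut off this solution and correct it with the global right inverse. This gives a right inverse $P_2$ for the singular weights.

*Patching.* We use logarithmic cutoffs in the standard way (compare [Sz]). Write $f=f_1+f_2$ with $f_2=\chi(r/\sqrt\varepsilon)f$. Let $\beta_1$ equal $1$ for $r\le\varepsilon^{1/3}$ and $0$ for $r\ge\varepsilon^{1/4}$. Let $\beta_2$ equal $0$ for $r\le\varepsilon^{3/4}$ and $1$ for $r\ge\varepsilon^{2/3}$. We choose them with $r^j|\nabla^j\beta_i|\le C_j/|\log\varepsilon|$ for $j\ge1$. Put
$$\tilde Pf=\beta_1P_1f_1+\beta_2P_2f_2.$$
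On the support of $\beta_i$, the operator $L$ differs from the corresponding model operator by $o(1)$ in the weighted norms. The commutators $[L,\beta_i]$ are $O(1/|\log\varepsilon|)$. In case (b) there is one more term, $(\beta_2-1)\ell(P_2f_2)$, whose norm is $O(\varepsilon^{5/3})\|f\|$. So $(L-\ell)\tilde P=I+o(1)$, and we obtain a uniformly bounded right inverse $P_\varepsilon$.

The map $f\mapsto-\mathcal E-Q(P_\varepsilon f)$ is now a contraction of the ball of radius $\varepsilon^{7/4}$ in $Y_\varepsilon$. Its fixed point has norm $O(\varepsilon^2)$, and $w=P_\varepsilon f$ is the required function.

Finally, $\|Q'(w)\|=O(\varepsilon^{1/2})$, so the linearization at $w$ still has a right inverse. In case (a) this gives admissibility, as in Lemma 5.1. In case (b) the hypersurface is compact, so the operators have index zero and are invertible. Uniqueness of the fixed point and the implicit function theorem then give continuity in $\varepsilon$. ∎
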